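\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\mcl}{\mathcal L}
\newcommand{\mcp}{\mathcal P}
\newcommand{\mcq}{\mathcal Q}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spr}{spr}

\title[The convergence threshold for Ulam's method]{The exact threshold and rate of convergence of Ulam's method for interval maps with holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ulam's method estimates the escape rate $\rho$ of a map with a hole by the leading eigenvalue $\rho_k$ of a finite matrix. We determine when this estimate converges, for arbitrary interval partitions and for every Lasota-Yorke map with holes whose escape rate exceeds its inverse expansion rate $\Theta$. We show that $\rho_k=\max\{\rho,\gamma_k\}+o(1)$, where $\gamma_k$ is computed from the one-sided slopes along periodic singular orbits. The method can therefore fail, even for an admissible hole and uniform partitions. It always succeeds once finitely many points are added to the grid. If $\rho$ is a simple eigenvalue, then the escape rate, the conditionally invariant density, the quasi-conformal measure and the invariant measure on the survivor set converge with every exponent below $1-\log\rho/\log\Theta$, and this exponent is optimal. For closed maps we obtain the optimal rate with no restriction on periodic turning points or on the partitions.
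\end{abstract}

\maketitle

\section{Introduction}

An open dynamical system is a map $T:X_0\to I$ defined on part of its phase space $I$; an orbit ends when it reaches the hole $H_0=I\setminus X_0$. We take $I=[0,1]$, with Lebesgue measure $m$, and a piecewise expanding map $T$. The measure of the set of points that survive $n$ steps then typically decays like $\rho^n$, and $\rho$ is called the \emph{escape rate}. The surviving mass is described by a \emph{conditionally invariant density} $h$ \cite{PY}. The orbits that never escape carry a \emph{quasi-conformal measure} $\mu$ and an invariant measure $\lambda$ proportional to $h\mu$. Liverani and Maume-Deschamps \cite{LM} constructed these objects for a class of holes that are called \emph{admissible} and need not be small.

Ulam's method \cite{Ulam} divides $I$ into intervals of length at most $\tau_k$ and replaces $T$ by the matrix of one-step transitions between them. The leading eigenvalue $\rho_k$ and its left and right eigenvectors serve as approximations to $\rho$, $h$ and $\mu$. Bose, Froyland, Gonz\'alez-Tokman and Murray \cite[Theorem 3.2]{BFGM} proved that they converge if the hole is \emph{Ulam-admissible}, meaning that
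\begin{equation}\label{eq:BFGM}
\alpha_\ep:=(2+\ep+\xi_\ep)\,\|1/T'\|_\infty<\rho .
\end{equation}
Here $\ep>0$, and $\xi_\ep\ge0$ counts contiguous intervals of zero $\mu$ measure. They obtained $|\rho_k-\rho|=O(\tau_k^\eta)$ for $\eta<1-\log\rho/\log\alpha_\ep$. Condition \eqref{eq:BFGM} forces all slopes to exceed $2/\rho$. For other admissible holes, their theorem applies to the Ulam matrices of a sufficiently high iterate of $T$.

One would like to know whether the method converges for $T$ itself whenever the hole is admissible. More generally, one may ask this whenever $\rho$ exceeds the asymptotic inverse expansion rate $\Theta$, which bounds the essential spectrum of the transfer operator. The answer is no. Example~\ref{ex:fail} is a continuous map with an admissible hole for which $\rho=3/5$, while $\rho_k\to2/3$ along a sequence of uniform partitions.

Our main result, Theorem~\ref{thm:main}, describes what happens in the whole range $\rho>\Theta$. Linearizing $T$ along its periodic singular orbits produces a threshold $\Gamma<1$ that depends on finitely many one-sided slopes. The escape rates converge for every sequence of partitions if and only if $\Gamma\le\rho$, and there is a corresponding criterion for each individual sequence. Whatever the value of $\Gamma$, convergence holds if the finitely many points of these orbits are grid points. In the error exponent we replace $\alpha_\ep$, which is larger than $2\Theta$, by $\Theta$. The resulting exponent is optimal, and it applies to $h$, $\mu$ and $\lambda$ as well.

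The closest earlier work other than \cite{BFGM} concerns closed maps. Li \cite{Li} proved convergence for slopes greater than $2$. The error in that case is $O(\tau_k\log(1/\tau_k))$ \cite{Keller}, and Bose and Murray \cite{BM} showed that this order is attained. Blank and Keller \cite[Theorem 1.6]{BK97} proved convergence of the invariant measures for general piecewise expanding $C^2$ maps, using partitions with bounded length ratios. In \cite{BK98} they obtained a uniform Lasota-Yorke inequality with any constant above $\Theta$ for maps without periodic turning points. They also observed \cite[Example 1]{BK98} that a fixed turning point with slopes $\pm s$ can give Ulam's matrix the spurious eigenvalue $2/(s+1)$. That observation is the mechanism behind Example~\ref{ex:fail}. We also owe to \cite{BK97} the separate treatment of orbits connecting singular points, and the idea of excluding traps by a random walk argument. What is new here is a matching upper bound on the effect of periodic singularities, valid for all singular configurations and all partitions. It also extends the result for closed maps to arbitrary partitions (Corollary~\ref{cor:closed}). As in \cite{BFGM}, spectral conclusions are drawn from the theorem of Keller and Liverani \cite{KL}. Computer-assisted bounds on escape rates, which we do not pursue, are developed in \cite{Bahsoun,BB,GNS}.

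Section~\ref{S:setup} describes the maps and defines $\Gamma$. The results are stated in Section~\ref{S:results}, and Section~\ref{S:ex} gives examples showing that they are sharp. Section~\ref{S:pfs} contains the proofs.

\section{Lasota-Yorke maps with holes}\label{S:setup}

\begin{defn}
Let $S\subset I$ be a finite set containing $0$ and $1$, and let $X_0$ be a union of components of $I\setminus S$. A map $T:X_0\to I$ is an \emph{open Lasota-Yorke map} if, on each component of $X_0$, it is $C^1$, $T'\neq0$, and $1/|T'|$ has bounded variation. The points of $S$ are \emph{singular}. The map is \emph{closed} if $m(X_0)=1$.
\end{defn}

Put $X_n=\bigcap_{j=0}^nT^{-j}X_0$. Let $g_n=1/|(T^n)'|$ on $X_{n-1}$ and $g_n=0$ elsewhere, with $g_0=1$ and $g=g_1$. Define
\[
\Theta=\lim_{n\to\infty}\|g_n\|_\infty^{1/n},\qquad
\rho=\limsup_{n\to\infty}m(X_n)^{1/n}.
\]
\emph{We assume throughout that $\Theta<1$.} Up to finite sets, this class contains the systems of \cite{BFGM}. It also allows slopes below $1$, and infinite one-sided slopes at singular points.

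We identify functions that agree almost everywhere. For $f$ in the space $BV$ of functions of bounded variation, $\|f\|$ denotes the variation over $\R$ of its extension by zero, and $|f|_1$ its $L^1(m)$ norm. Then $|f|_1\le\|f\|_\infty\le\|f\|/2$, and $\|1_Jf\|\le\|f\|$ for every interval $J$. For an atom-free signed measure $\nu$ we write $\|\nu\|_*=\sup_{\|f\|\le1}|\nu(f)|$. Convergence in this norm implies uniform convergence of distribution functions. Spectral radii are denoted by $\spr$.

\subsection{Quasi-invariant measures}
The transfer operator
\[
\mcl f(x)=\sum_{y\in X_0,\ Ty=x}g(y)f(y)
\]
is positive, is bounded on $BV$, and does not increase the $L^1$ norm. The next lemma is standard, and a proof is included in \S\ref{S:aux}. ``Simple'' always means algebraically simple.

\begin{lem}\label{lem:gap}
If $\Theta<\rho$, then $\rho$ is the spectral radius of $\mcl$ on $BV$ and is an isolated eigenvalue of finite multiplicity. If it is simple, there are a probability density $h\in BV$ and an atom-free probability measure $\mu$ such that $\mcl h=\rho h$ and $\mu(\mcl f)=\rho\mu(f)$ for $f\in BV$. The spectral projection is then $\Pi f=\mu(f)h/\mu(h)$.
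\end{lem}

In the simple case we put $\lambda=h\mu/\mu(h)$.

\begin{rmk}\label{rmk:adm}
Admissibility \cite[Definition 2.5]{BFGM} requires $\tilde\xi\Theta<\rho$. Here $\tilde\xi\ge1$ is the growth rate in $n$ of the number of contiguous \emph{bad} intervals in a suitable monotonicity partition of $T^n$, and $J$ is bad if $\inf(\mcl^j1_J/\mcl^j1)\to0$ as $j\to\infty$. For admissible holes, $\rho^{-n}\mcl^nf$ converges uniformly to a multiple of $h$ for each $f\in BV$ \cite[Theorem A]{LM}. Thus every admissible hole has $\Theta<\rho$ with $\rho$ simple.
\end{rmk}

\subsection{Singular cycles and the tangent model}\label{S:tangent}
Each $x\in(0,1)$ has two \emph{sides}, $x-$ and $x+$, while $0$ and $1$ have one each. For a side $e$, let $g_n(e)$ be the corresponding one-sided limit of $g_n$, so that $g_n(e)\le\|g_n\|_\infty$. Call $e$ \emph{live} if $g(e)>0$. In that case $T$ maps short one-sided neighbourhoods at $e$ onto one-sided neighbourhoods at a side $Te$, and $g_{n+1}(e)=g(e)g_n(Te)$.

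Draw an arrow $x\to y$ if some live side of $x$ is mapped to a side of $y$. Let
\begin{align*}
W&=S\cup\{\text{points on a path of arrows that begins and ends in }S\},\\
V&=\{\text{points on a closed path of arrows that meets }S\}\subseteq W.
\end{align*}
At most one arrow leaves a point outside $S$, so a path between consecutive visits to $S$ is determined by its first arrow. Hence $W$ is finite, and every closed path in $W$ lies in $V$. A path that leaves $W$ never returns to it.

For $w\in W$ let $Y_w$ be a copy of $\R$, except that $Y_0=[0,\infty)$ and $Y_1=(-\infty,0]$. Each side $e$ of $w$ corresponds to an open ray $Y_e\subset Y_w$. The \emph{tangent map} $A$ is a partially defined map of the disjoint union $Y=\bigsqcup_wY_w$. If $e$ is live and $Te$ is a side of a point of $W$, then $A$ maps $Y_e$ linearly onto $Y_{Te}$, with $|At|=|t|/g(e)$. On the other rays $A$ is undefined.

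\begin{defn}
A \emph{grid} $\mcq$ is a finite family of non-overlapping bounded intervals of positive length in $Y$, called \emph{cells}. A cell is \emph{central} if it has the origin of its line as an interior point. Set
\[
\gamma(\mcq)=\spr\left(\frac{m(J\cap A^{-1}J')}{m(J')}\right)_{J,J'\in\mcq},
\qquad \Gamma=\sup_\mcq\gamma(\mcq).
\]
\end{defn}

Dilating a grid does not change $\gamma$, and adding cells cannot decrease it. The matrix is block triangular with respect to the strongly connected components of $W$. Therefore only the cells over $V$ matter, and each component can be treated separately.

\begin{lem}[The threshold]\label{lem:Gamma}\hfill
\begin{enumerate}[(a)]
\item If $\mcq$ has no central cell over $V$, then $\gamma(\mcq)\le\Theta$.
\item $\Gamma\le\max_{v\in V}\sum_{e\text{ side of }v}g(e)\le2\|g\|_\infty$, and $\Gamma=0$ if $V=\emptyset$.
\item $\Gamma<1$.
\item Suppose that the two sides of $c\in S$ are live and have the same image, and that $c$ lies on a cycle of period $p$ containing no other singular point. Let $e$ be the side of $c$ with $T^pe=e$, and let $\bar e$ be the other side. The supremum of $\gamma(\mcq)$ over grids lying over this cycle equals
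\[
\left(\frac{g_p(e)+g_p(\bar e)}{1+g_p(\bar e)}\right)^{1/p}.
\]
\end{enumerate}
\end{lem}

For slopes $\pm s$, the value in (d) is $(2/(1+s^p))^{1/p}$. The lemma is proved in \S\ref{S:pfGamma}.

\section{Ulam's method for Lasota-Yorke maps with holes}\label{S:results}

\subsection{The Ulam scheme}
Let $\mcp_k=\{I_j\}$ be finite partitions of $I$ into non-trivial intervals, again called cells, whose maximal length $\tau_k$ tends to $0$. Nothing is assumed about the ratios of the lengths. The endpoints of the cells are called \emph{nodes}. Let $\pi_k$ replace a function by its average on each cell, and put $\mcl_k=\pi_k\mcl$. We use the standard bounds
\[
\|\pi_kf\|\le\|f\|,\qquad |\pi_kf-f|_1\le\tau_k\|f\|.
\]
On step functions, written as row vectors, $\mcl_k$ acts by the matrix
\[
(P_k)_{ij}=\frac{m(I_i\cap X_0\cap T^{-1}I_j)}{m(I_j)}.
\]
Let $\rho_k=\spr P_k$, and let $p$ and $\psi$ be non-negative left and right eigenvectors for $\rho_k$. After normalization they define a probability density and a probability measure,
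\[
h_k=\sum_jp_j1_{I_j},\qquad \mu_k(E)=\sum_j\psi_j\frac{m(E\cap I_j)}{m(I_j)}.
\]
(For non-uniform partitions the division by $m(I_j)$ is needed.) The eigenvector equations say that
\begin{equation}\label{eq:eig}
\mcl_kh_k=\rho_kh_k,\qquad \mu_k(\mcl\pi_kf)=\rho_k\mu_k(f).
\end{equation}
Integrating the first equation gives $\rho_k=\int_{X_0}h_k\,dm$, and likewise $\rho=\int_{X_0}h\,dm$. If $\rho_k$ is simple, then $\mu_k(h_k)>0$ and we put $\lambda_k=h_k\mu_k/\mu_k(h_k)$.

Finally, let $\mcq_k$ be the grid whose cells in $Y_w$ are the translates $I_j-w$, and put
\[
\gamma_k=\gamma(\mcq_k),\qquad \bar\gamma=\limsup_{k\to\infty}\gamma_k\le\Gamma .
\]

\subsection{Statement of the main result}

\begin{thm}\label{thm:main}
Let $T$ be an open Lasota-Yorke map with $\Theta<\rho$.
\begin{enumerate}[(I)]
\item We have $\rho_k-\max\{\rho,\gamma_k\}\to0$. In particular, $\rho_k\to\rho$ if and only if $\bar\gamma\le\rho$. This holds for every sequence of partitions if and only if $\Gamma\le\rho$.
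\item Suppose that $\rho$ is simple and $\bar\gamma<\rho$. For large $k$, the eigenvalue $\rho_k$ is simple and $\supp\mu\subseteq\supp\mu_k$. Moreover,
\[
|\rho_k-\rho|+|h_k-h|_1+\|\mu_k-\mu\|_*+\|\lambda_k-\lambda\|_*=O(\tau_k^\eta)
\]
for every
\[
\eta<\eta_*:=1-\frac{\log\rho}{\log\Theta}.
\]
\item The condition $\bar\gamma<\rho$ holds whenever the points of $V$ are nodes of every $\mcp_k$. It holds for all sequences of partitions if $V\subseteq\{0,1\}$, if $2\|g\|_\infty<\rho$, or if $T$ is closed.
\end{enumerate}
\end{thm}

Here $\Theta>0$, because $m(X_{n-1})\le(\#S)^n\|g_n\|_\infty$. By (III), the theorem contains \cite[Theorem 3.2]{BFGM}. By Remark~\ref{rmk:adm}, part (II) applies to every admissible hole once $V$ is included among the nodes.

The main step is the following estimate. We say that operators $M_k$ satisfy $(LY_\alpha)$ if there is a constant $C$ such that
\[
\|M_k^nf\|\le C\alpha^n\|f\|+C|f|_1\qquad\text{for all large $k$, all $n\ge0$ and all $f\in BV$.}
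\]

\begin{thm}\label{thm:LY}
For every open Lasota-Yorke map, the operators $\mcl_k$ satisfy $(LY_\alpha)$ whenever $\max\{\Theta,\bar\gamma\}<\alpha<1$.
\end{thm}

Such an $\alpha$ always exists, by Lemma~\ref{lem:Gamma}(c). For closed maps this has the following consequence.

\begin{cor}\label{cor:closed}
Let $T$ be closed. For arbitrary partitions $\mcp_k$ and any choice of the densities $h_k$, the $L^1$ distance from $h_k$ to the set of $T$-invariant probability densities is $O(\tau_k\log(1/\tau_k))$.
\end{cor}

\begin{rmk}
We make no claim about eigenvectors in the borderline case $\bar\gamma=\rho$, or about the endpoint $\eta=\eta_*$. The constants in the error bounds are not made explicit.
\end{rmk}

\section{Examples}\label{S:ex}

In this section $\mcp_k$ is the partition into $k$ intervals of equal length.

\subsection{Failure of convergence}

\begin{ex}[An admissible hole]\label{ex:fail}
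Consider the continuous piecewise linear map whose graph has vertices
\[
(0,0),\quad(\tfrac3{55},1),\quad(\tfrac13,0),\quad(\tfrac23,\tfrac23),\quad(1,0),
\]
with the hole $[\frac3{55},\frac13]$. Then $\Theta=\frac12$ and $V=\{0,\frac23\}$. The operator $\mcl$ preserves the functions that are constant on $(0,\frac23)$ and on $(\frac23,1)$. It acts on the column of their two values by the primitive matrix
\[
\begin{pmatrix}61/110&1/2\\3/55&0\end{pmatrix},
\]
whose eigenvalues are $\frac35$ and $-\frac1{22}$. Thus $\rho=\frac35$, and any interval that has an image containing $(0,\frac23)$ is not bad. This applies to every monotonicity interval of every $T^n$, and each of these contains at least two monotonicity intervals of $T^{n+1}$. So the partitions in Remark~\ref{rmk:adm} can be chosen without bad elements. Hence $\tilde\xi=1$ and the hole is admissible.

On $Y_{2/3}$ the tangent map is $t\mapsto-2|t|$. Let $\theta$ be the fractional part of $2k/3$. If $\theta\neq0$, the central cell is $[-\theta/k,(1-\theta)/k]$. No cell to its left maps into it, and no cell of this line maps into a cell to its right. It is therefore a communicating class by itself, with diagonal entry
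\[
\theta/2+\min\{1-\theta,\theta/2\}.
\]
This is $\frac23$ for $k\equiv1$ and $\frac13$ for $k\equiv2\pmod3$. By Lemma~\ref{lem:Gamma}(a), the other classes have spectral radius at most $\frac12$. Theorem~\ref{thm:main} gives
\[
\rho_k\to\tfrac23\quad\text{along }k\equiv1\!\!\pmod3,\qquad
\rho_k\to\tfrac35\quad\text{along the other }k.
\]
Since $\rho_k=\int_{X_0}h_k\,dm$, the densities $h_k$ do not converge to $h$ either.
\end{ex}

\begin{ex}[The case $\rho=\Theta$]
Let $T(x)=3x-1$ on $X_0=(\frac13,\frac12)$. Then $\rho=\Theta=\frac13$. For odd $k$, the matrix $P_k$ is triangular. Its only non-zero diagonal entry is $\frac16$, at the cell containing $\frac12$. Thus $\rho_k=\frac16<\rho$, so the hypothesis $\Theta<\rho$ cannot be dropped from Theorem~\ref{thm:main}(I).
\end{ex}

\subsection{Optimality of the exponent}

\begin{ex}\label{ex:rate}
Take integers $2\le d<b$. Let $T(x)=bx\pmod 1$ with the hole $[c,1]$, where $c=(d-1)/(b-1)$. There are $d-1$ full branches, and one more that maps $(c-c/b,c)$ onto $(0,c)$. The function $u=d-1+1_{[0,c]}$ satisfies $\mcl u=(d/b)u$, so
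\[
\rho=d/b,\qquad\Theta=1/b,\qquad\eta_*=\log d/\log b.
\]
The image of every branch of $T^n$ contains $(0,c)$, so the hole is admissible, as in Example~\ref{ex:fail}. Also $V=\{0,c\}$, and $\Gamma\le1/b$ by Lemma~\ref{lem:Gamma}(b). Hence Theorem~\ref{thm:main}(II) applies. We claim that, for some $\kappa>0$,
\begin{equation}\label{eq:lower}
\rho-\rho_k\ge\kappa k^{-\eta_*}\qquad\text{for all large $k$ with }kc\notin\mathbb Z.
\end{equation}

Let $\theta$ be the fractional part of $kc$. It is a multiple of $1/(b-1)$, so both $\theta$ and $1-\theta$ are at least $1/(b-1)$. Let $J$ be the cell containing $c$. On $X_0$ we have $u-\pi_ku=(1-\theta)1_J$, so \eqref{eq:eig} gives
\begin{equation}\label{eq:exact}
(\rho-\rho_k)\mu_k(u)=\mu_k(\mcl(u-\pi_ku))=(1-\theta)\rho_k\mu_k(J).
\end{equation}
In particular $\rho_k\le\rho$.

The points $x_n=c-b^n\theta/k$ are nodes as long as they are non-negative. Put $M_n=\mu_k([x_n,1])$. Cells inside the hole have zero $\mu_k$ measure, so $M_0=\mu_k(J)$. If $x_{n+1}\ge0$, then $\mcl1_{[x_n,1]}=b^{-1}1_{[x_{n+1},c]}$, and therefore
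\[
M_{n+1}=b\rho_kM_n+(1-\theta)M_0\le dM_n+M_0.
\]
Hence $M_n\le2d^nM_0$. For the largest $n$ with $x_n\ge0$, we have $d^n\le((b-1)k)^{\eta_*}$ and
\[
M_n\ge\mu_k([c-c/b,c])\longrightarrow\mu([c-c/b,c])=1/d.
\]
So $\mu_k(J)$ is at least a constant times $k^{-\eta_*}$. Since $\mu_k(u)\le d$, \eqref{eq:exact} yields \eqref{eq:lower}.

Finally, $\rho-\rho_k=\int_{X_0}(h-h_k)\,dm=(\mu-\mu_k)(\mcl1)$. Lower bounds of the same order therefore hold for $|h_k-h|_1$ and $\|\mu_k-\mu\|_*$. The exponents $\log d/\log b$ obtained in this way are dense in $(0,1)$.
\end{ex}

\section{Proofs}\label{S:pfs}

The plan is to delete the cells that straddle points of $W$. The remaining operator satisfies a Lasota-Yorke inequality with any constant above $\Theta$. The deleted cells are then restored through a renewal equation of bounded dimension, whose coefficients are asymptotically those of the tangent model. The letter $C$ denotes constants that do not depend on $k$.

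\subsection{Auxiliary lemmas}\label{S:aux}

Take $k$ so large that the closure of each cell contains at most one point of $W$. If $w\in W$ is not a node, let $J_w$ be the cell containing it, and call this cell central. Let $\pi_k^\circ f$ equal $0$ on the central cells and $\pi_kf$ elsewhere, and put $N_k=\pi_k^\circ\mcl$. Then $\pi_k^\circ$ does not increase the $L^1$ norm, and
\begin{equation}\label{eq:pio}
\|\pi_k^\circ f\|\le(1+\#W)\|f\|,\qquad |\pi_k^\circ f-f|_1\le(1+\#W)\tau_k\|f\|.
\end{equation}

\begin{lem}\label{lem:N}
For every $\alpha\in(\Theta,1)$, both $\mcl$ and the operators $N_k$ satisfy $(LY_\alpha)$.
\end{lem}

\begin{proof}
Say that a sequence $(u_k)$, bounded in $BV$, \emph{concentrates at} $x$ if its supports shrink to $x$. It concentrates at a side of $x$ if, in addition, the supports lie on that side.

If $u$ is supported in the closure of an open interval $J$ that avoids $S$, then
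\[
\|\mcl u\|=\|gu\|\le(\sup\nolimits_Jg+\var_Jg)\|u\|.
\]
On each component of $I\setminus S$, the function $g$ is continuous and of bounded variation, so $\var_Jg\to0$ as $m(J)\to0$. This gives the statements about $\mcl$ in the following two rules, which hold for large $k$.
\begin{enumerate}[(R1)]
\item Let $(u_k)$ concentrate at $y\notin W$. Then $\pi_k^\circ u_k=\pi_ku_k$ concentrates at $y$ and has norm at most $\|u_k\|$. Also $\|\mcl u_k\|\le(g(y)+o(1))\|u_k\|$. The sequence $\mcl u_k$ concentrates at $Ty$ if $y\in X_0$, and vanishes otherwise.
\item Let $(u_k)$ concentrate at a side $e$ of $w\in W$. Then $\pi_k^\circ u_k$ concentrates at the same side $e$. It is the restriction of $\pi_ku_k$ to an interval, so it has norm at most $\|u_k\|$. Also $\|\mcl u_k\|\le(g(e)+o(1))\|u_k\|$, and $\mcl u_k$ concentrates at $Te$ if $e$ is live.
\end{enumerate}

Fix $n$, let $M_k=\mcl\pi_k^\circ$, and let $(u_k)$ concentrate at $x$ with $\|u_k\|=1$. Apply (R1) until the orbit of $x$ first lies in $W$. If that happens, split the function into its restrictions to the sides of the point reached; neither restriction has larger norm. Follow each piece by (R2) while its orbit stays in $W$, and by (R1) afterwards. The orbit cannot return to $W$, so no further splitting is needed. A piece that reaches a side which is not live has norm $o(1)$ from the next step on. The pieces follow the orbits of the sides of $x$, and so
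\[
\limsup_{k\to\infty}\|M_k^nu_k\|\le\sum_{e\text{ side of }x}g_n(e)\le2\|g_n\|_\infty .
\]
The same holds along any subsequence of indices $k$.

Choose $n$ with $6\|g_n\|_\infty<\alpha^n$. There is an integer $q$ such that $\|M_k^nu\|\le\frac13\alpha^n\|u\|$ whenever $k\ge q$ and $u$ is supported in an interval of length $1/q$. Otherwise, by compactness of $I$, a sequence of counterexamples would concentrate at a point and contradict the last display. Divide $I$ into $q$ equal intervals $J$. Since
\[
\sum_J\|1_Jf\|\le\sum_J\big(\var_Jf+2\sup\nolimits_J|f|\big)\le3\|f\|+2q|f|_1,
\]
we obtain $\|M_k^nf\|\le\alpha^n\|f\|+q|f|_1$.

The $M_k$ are uniformly bounded on $BV$ and do not increase the $L^1$ norm, so iteration gives $(LY_\alpha)$ for $M_k$. It follows for $N_k$ because $N_k^{j+1}=\pi_k^\circ M_k^j\mcl$. Omitting $\pi_k^\circ$ throughout gives it for $\mcl$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
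The unit ball of $BV$ is compact in $L^1$. By Hennion's theorem \cite{Hennion}, $(LY_\alpha)$ therefore bounds the essential spectral radius of $\mcl$ by $\alpha$, and hence by $\Theta$. From $\int\mcl^n1\,dm=m(X_{n-1})$ we get $\spr\mcl\ge\rho>\Theta$. From $|\mcl^nf|_1\le\|f\|_\infty m(X_{n-1})$, every eigenvalue has modulus at most $\rho$. So $\spr\mcl=\rho$. By Pringsheim's theorem, $\int(z-\mcl)^{-1}1\,dm$ is singular at $z=\rho$, so $\rho$ belongs to the spectrum.

If $\rho$ is simple, then
\begin{equation}\label{eq:Pi}
\Pi=\lim_{z\downarrow\rho}(z-\rho)\sum_{n\ge0}z^{-n-1}\mcl^n
\end{equation}
is positive and has rank one. So it has the stated form, where $h$ is a probability density and $\mu$ is a positive functional with $\mu(1)=1$ and $\mu\circ\mcl=\rho\mu$. For an interval $J$ and $\Theta<\alpha<\rho$,
\[
\mu(1_J)=\rho^{-n}\mu(\mcl^n1_J)\le C\rho^{-n}(\alpha^n+m(J))\qquad(n\ge0).
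\]
Thus $x\mapsto\mu(1_{[0,x]})$ is the distribution function of an atom-free probability measure. This measure agrees with $\mu$ on step functions, and hence on $BV$ by uniform approximation.
\end{proof}

We now restore the central cells. For a vector $x$ indexed by these cells, let $\iota x=\sum_wx_w1_{J_w}$. Let $\ell f$ be the vector of averages of $f$ over them. Then
\[
\mcl_k=N_k+\iota\ell\mcl,\qquad \ell N_k=0,\qquad\ell\iota=\mathrm{Id}.
\]
Suppressing $k$, define non-negative matrices of size at most $\#W$ by
\[
F_j=\ell\mcl N_k^{j-1}\iota\quad(j\ge1),\qquad U_n=\ell\mcl_k^n\iota\quad(n\ge0).
\]
Expanding the powers of $N_k+\iota\ell\mcl$ gives $U_0=\mathrm{Id}$ and, for $n\ge1$,
\begin{align}
U_n&=\sum_{r\ge1}\ \sum_{j_1+\dots+j_r=n}F_{j_1}\cdots F_{j_r},\label{eq:renew}\\
\mcl_k^n&=N_k^n+\sum_{a+b+c=n-1}N_k^a\,\iota\,U_b\,\ell\mcl N_k^c.\label{eq:firstlast}
\end{align}

The same definitions make sense for any grid $\mcq$. We replace $\mcl$ by the transfer operator $\tilde\mcl$ of $A$, and we average over the cells of $\mcq$, with value zero outside them. The resulting objects $\tilde N$, $\tilde F_j$ and $\tilde U_n$ also satisfy \eqref{eq:renew}. Put $\tilde F(z)=\sum_{j\ge1}z^{-j}\tilde F_j$. We write $|\cdot|$ for the maximum norm on vectors and for the associated matrix norm.

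\begin{lem}\label{lem:model}
Let $\mcq$ be a grid, and write $\gamma=\gamma(\mcq)$.
\begin{enumerate}[(i)]
\item The entries of $\tilde F_j$ are at most $2\|g_j\|_\infty$, and $\spr\tilde N\le\Theta$.
\item If $\gamma>\Theta$, then $1$ is an eigenvalue of $\tilde F(\gamma)$.
\item Given $\Theta<\beta_0<\beta$, there is $C$, independent of $\mcq$, such that $\gamma<\beta_0$ implies $|\tilde U_n|\le C\beta^n$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both $\tilde\mcl$ and $\tilde N$ send a function supported on $Y_e$ to zero or to a function supported on $Y_{Te}$. They multiply its supremum norm by at most $g(e)$. A central cell meets two rays, and there are finitely many rays in all. Both claims follow.

(ii) Let $f$ be an eigenfunction of $\tilde N+\iota\ell\tilde\mcl$ for $\gamma$, and put $x=\ell\tilde\mcl f$. By (i), $f=\sum_{j\ge1}\gamma^{-j}\tilde N^{j-1}\iota x$. Thus $x\ne0$, and applying $\ell\tilde\mcl$ gives $x=\tilde F(\gamma)x$.

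(iii) By \eqref{eq:renew},
\[
\sum_{r\ge0}\tilde F(z)^r=\sum_{n\ge0}z^{-n}\tilde U_n\qquad(z>\Theta).
\]
The right side converges at $z=\beta_0$, so $\spr\tilde F(\beta_0)<1$. Entrywise, $\tilde F(\beta)\le(\beta_0/\beta)\tilde F(\beta_0)$. Hence $\spr\tilde F(\beta)\le\beta_0/\beta$, and
\[
|\det(\mathrm{Id}-\tilde F(\beta))|\ge(1-\beta_0/\beta)^{\#W}.
\]
The entries of $\tilde F(\beta)$ are bounded uniformly in $\mcq$, by (i). Cramer's rule now gives a uniform bound for $(\mathrm{Id}-\tilde F(\beta))^{-1}=\sum_n\beta^{-n}\tilde U_n$, whose terms are non-negative.
\end{proof}

\begin{lem}\label{lem:compare}
Take $\mcq=\mcq_k$. For each fixed $j$, $F_j-\tilde F_j\to0$ and $U_j-\tilde U_j\to0$ as $k\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:renew} and Lemma~\ref{lem:model}(i), it suffices to treat $F_j$. Split $1_{J_v}$ into its restrictions to the two sides of $v$, and consider the restriction to a side $e$. Suppose that, within $j$ steps, the orbit of $e$ leaves $W$ or cannot be continued because it meets a side that is not live. Then this restriction contributes $0$ to $\tilde F_j$, and it contributes $o(1)$ to $F_j$ by (R1) and (R2).

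Otherwise $e,Te,\dots,T^je$ are all sides of points of $W$. At each of them, use the distance $r>0$ from that point as a coordinate. All the functions that occur, for $T$ and for $A$, are uniformly bounded and have supports shrinking to $0$. For large $k$, the operator $\pi_k^\circ$ acts on them in the same way in both settings. We compare them in the norm
\[
[u]=\sup_{r>0}\frac1r\left|\int_0^ru\,dm\right|,
\]
which has the following three properties, whatever the cell lengths.

First, $[\pi_k^\circ u]\le2[u]$. Indeed, let $a\ge0$ be the first node. The primitive of $\pi_k^\circ u$ vanishes on $[0,a]$ and is affine between nodes. At a node $r\ge a$ it equals $\int_a^ru\,dm$, which has modulus at most $2r[u]$.

Second, consider a step from a live side $e'$. Let $\phi$ be the inverse branch of $T$ in these coordinates, so that $\phi(r)/r\to g(e')$ as $r\to0$. If $u$ has primitive $G$, then $\mcl u$ and $\tilde\mcl u$ have primitives $G(\phi(r))$ and $G(g(e')r)$. Thus $[\tilde\mcl u]=g(e')[u]$. If both images are supported in $[0,\delta]$, their primitives agree beyond $\delta$, and so
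\[
[\mcl u-\tilde\mcl u]\le\|u\|_\infty\sup_{0<r\le\delta}|\phi(r)/r-g(e')|.
\]

Third, if $u$ is supported on one side of $w$, its average over $J_w$ has modulus at most $[u]$.

By the first two properties and induction on the number of steps, the difference between the two evolutions tends to zero in $[\,\cdot\,]$. The third property completes the proof.
\end{proof}

We use the perturbation theorem in the following form.

\begin{thm}[{\cite[Theorem 1 and Corollary 1]{KL}}]\label{thm:KL}
Let $M_k$ be finite-rank operators on $BV$ that do not increase the $L^1$ norm. Suppose that $\mcl$ and the $M_k$ satisfy $(LY_\alpha)$ with $\alpha<1$, and that $\sup_{\|f\|\le1}|(M_k-\mcl)f|_1\to0$.
\begin{enumerate}[(i)]
\item Let $r>\alpha$ and $\delta>0$. For large $k$, the resolvents $(z-M_k)^{-1}$ exist and are uniformly bounded on $BV$ for all $z$ with $|z|\ge r$ and $\operatorname{dist}(z,\sigma(\mcl))\ge\delta$.
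\item Let $z_0\in\sigma(\mcl)$ with $|z_0|>\alpha$. For every sufficiently small $\delta>0$ and all large $k$, the spectral projections of $M_k$ and $\mcl$ for the disc $|z-z_0|<\delta$ have the same rank.
\end{enumerate}
\end{thm}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:LY}]
Choose $\max\{\Theta,\bar\gamma\}<\beta_0<\beta<\alpha$, and fix $n$. Once $k$ is large enough in terms of $n$, we have $\tau_k\le\beta^n$. For such $k$ and all $a,b,c\le n$, Lemmas~\ref{lem:N}, \ref{lem:model}(iii) and~\ref{lem:compare} give
\begin{gather*}
\|N_k^a\iota x\|\le C(\beta^a+\tau_k)|x|\le2C\beta^a|x|,\qquad |U_b|\le C\beta^b,\\
|\ell\mcl N_k^cf|\le C\beta^c\|f\|+C|f|_1,
\end{gather*}
with $C$ independent of $n$. Substituting into \eqref{eq:firstlast},
\[
\|\mcl_k^nf\|\le C'n^2\beta^n\|f\|+C'n^2|f|_1,
\]
with $C'$ independent of $n$. Choose $n$ so that $C'n^2\beta^n\le\alpha^n$, and iterate this inequality.
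\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (III) follows from Lemma~\ref{lem:Gamma}(a)--(c), since $0$ and $1$ are always nodes and $\rho=1$ for closed maps.

\emph{Part (I).} By passing to subsequences, we may assume that $\gamma_k\to\gamma$. Then $\gamma<1$ by Lemma~\ref{lem:Gamma}(c). Theorems~\ref{thm:LY} and~\ref{thm:KL}(i), together with $\spr\mcl=\rho>\Theta$, give
\[
\limsup_{k\to\infty}\rho_k\le\max\{\rho,\gamma\}.
\]

By Lemma~\ref{lem:N} and \eqref{eq:pio}, Theorem~\ref{thm:KL}(ii) applies to $N_k$ with $\alpha<\rho$ and $z_0=\rho$. So the operators $N_k$ have eigenvalues tending to $\rho$. The matrix of $N_k$ is non-negative and entrywise at most $P_k$. Hence $\liminf\rho_k\ge\rho$.

Now suppose that $\gamma>\rho$, and take $z\in(\rho,\gamma)$. For large $k$ we have $\tilde F(z)\ge(\gamma_k/z)\tilde F(\gamma_k)$ entrywise. By Lemma~\ref{lem:model}(ii),
\[
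\liminf_{k\to\infty}\spr\tilde F(z)\ge\gamma/z>1.
\]
The series $\tilde F(z)$ converges uniformly in $k$, by Lemma~\ref{lem:model}(i). Also, $\spr$ is uniformly continuous on bounded sets of matrices of size at most $\#W$. By Lemma~\ref{lem:compare}, there is therefore an $n$ such that $\sum_{j\le n}z^{-j}F_j$ has spectral radius greater than $1$ for all large $k$. By \eqref{eq:renew}, the series $\sum_bz^{-b}U_b$ then diverges. Since $U_b=\ell\mcl_k^b\iota$, this implies $\rho_k\ge z$. We have proved that $\rho_k\to\max\{\rho,\gamma\}$.

Finally, any grid can be shrunk by a dilation, placed around the points of $W$, and completed to a partition of $I$ of arbitrarily small mesh. So there is a sequence of partitions with $\gamma_k\to\Gamma$. This gives the last assertion of (I).

\emph{Part (II).} Given $\eta<\eta_*$, choose $\beta$ close to $\Theta$ and $r$ close to $\rho$ so that
\[
\Theta<\beta<r<\rho,\qquad \bar\gamma<r,\qquad 1-\log r/\log\beta>\eta .
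\]
Let $D$ be a small closed disc around $\rho$ that lies in $\{|z|>r\}$ and contains no other point of $\sigma(\mcl)$. Write $R(z)=(z-\mcl)^{-1}$ and $R_k(z)=(z-\mcl_k)^{-1}$. By Theorems~\ref{thm:LY} and~\ref{thm:KL}, for large $k$ the $R_k(z)$ are uniformly bounded on $\partial D$, and the spectral projection $\Pi_k$ of $\mcl_k$ for $D$ has rank one. By (I), $\rho_k\in D$. So $\rho_k$ is simple, and
\begin{equation}\label{eq:Pik}
\Pi_k\pi_kf=\mu_k(f)h_k/\mu_k(h_k).
\end{equation}

We estimate errors in the norm $|f|_w=|f|_1+\mu(|f|)$. Let $\|f\|\le1$ and $u=\pi_kf-f$, so that $\|u\|\le2$ and $|u|_1\le\tau_k$. Put $n=\lceil\log\tau_k/\log\beta\rceil$. Then $\beta^n\le\tau_k$ and $r^{-n}\tau_k\le C\tau_k^\eta$. The inequality $(LY_\beta)$ for the unperturbed operator gives
\[
\|\mcl^nu\|+\big\|\mcl^n|u|\big\|\le C\tau_k.
\]
Consequently
\begin{equation}\label{eq:muu}
\mu(|u|)=\rho^{-n}\mu(\mcl^n|u|)\le C\rho^{-n}\tau_k\le C\tau_k^\eta .
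\end{equation}
For $j<n$ it follows that $|\mcl^ju|_w\le\tau_k+\rho^j\mu(|u|)\le C\rho^{j-n}\tau_k$. For $z\in\partial D$, the identity
\[
R(z)u=\sum_{j<n}z^{-j-1}\mcl^ju+z^{-n}R(z)\mcl^nu
\]
now yields
\[
|R(z)(\pi_k-1)f|_w\le Cr^{-n}\tau_k\Big(1+\sum_{j<n}(r/\rho)^{n-j}\Big)\le C\tau_k^\eta .
\]

We have $R_k(z)-R(z)=R(z)(\pi_k-1)\mcl R_k(z)$, and $\mcl R_k(z)$ is uniformly bounded on $BV$. Integration over $\partial D$ therefore gives $|(\Pi_k-\Pi)f|_w\le C\tau_k^\eta\|f\|$ for all $f\in BV$. Apply this to $\pi_kf$, and use \eqref{eq:muu} to bound $\Pi(\pi_kf-f)$. By \eqref{eq:Pik},
\begin{equation}\label{eq:key}
\left|\frac{\mu_k(f)}{\mu_k(h_k)}h_k-\frac{\mu(f)}{\mu(h)}h\right|_w\le C\tau_k^\eta\|f\|.
\end{equation}
Taking $f=1$ and integrating against $m$ gives $\mu_k(h_k)=\mu(h)+O(\tau_k^\eta)$. Then \eqref{eq:key} with $f=1$ gives $|h_k-h|_w=O(\tau_k^\eta)$. Integrating it for general $f$ gives $\|\mu_k-\mu\|_*=O(\tau_k^\eta)$. Moreover $|\rho_k-\rho|\le|h_k-h|_1$.

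The functions $h_k=\mu_k(h_k)\Pi_k1$ are bounded in $BV$. Hence
\[
|\mu_k(fh_k)-\mu(fh)|\le\|\mu_k-\mu\|_*\|fh_k\|+\|f\|_\infty\,\mu(|h_k-h|)\le C\tau_k^\eta\|f\|,
\]
which proves the estimate for $\lambda_k$.

It remains to compare supports. Let $E$ be the union of the cells of zero $\mu_k$ measure. By \eqref{eq:eig}, $\mu_k(\mcl1_E)=0$, so $\mcl1_E$ vanishes outside $E$. By positivity, so does each $\mcl^n1_E$, and by \eqref{eq:Pi} so does $\Pi1_E$. Therefore $\mu(E)\mu_k(h)=0$. Since $\mu_k(h)\to\mu(h)>0$, we get $\mu(E)=0$ for large $k$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Here $\rho=\rho_k=1$. Theorem~\ref{thm:LY} and Lemma~\ref{lem:Gamma}(c) give $\|h_k\|\le C$. The powers of $\mcl$ are bounded on $BV$, so the isolated eigenvalue $1$ is semisimple. Its projection $\Pi$ is given by \eqref{eq:Pi}, so $\Pi h_k$ is an invariant probability density.

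Let $u=(1-\mcl)h_k=(\pi_k-1)\mcl h_k$. Fix $\beta\in(\Theta,1)$ and put $n=\lceil\log\tau_k/\log\beta\rceil$. As above, $|u|_1+\|\mcl^nu\|\le C\tau_k$. Write
\[
h_k-\Pi h_k=\sum_{j<n}\mcl^ju+\mcl^n(h_k-\Pi h_k).
\]
The last term lies in $\ker\Pi$, where $1-\mcl$ has a bounded inverse, and its image under $1-\mcl$ is $\mcl^nu$. Thus $|h_k-\Pi h_k|_1\le C(n+1)\tau_k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:Gamma}}\label{S:pfGamma}

Of the results above, this proof uses only Lemma~\ref{lem:model}.

\emph{Parts (a) and (b).} Discard the cells that do not lie over $V$. Then (a) follows from Lemma~\ref{lem:model}(i). For (b), use the norm $\sum_{v\in V}\sup_{Y_v}|f|$. Averaging does not increase it, and $\tilde\mcl$ multiplies it by at most the stated maximum.

\medskip
\emph{Part (c).} By adding cells, we may assume that on each $Y_w$ the cells of $\mcq$ partition an interval containing the origin. Consider the following Markov chain on $\mcq$. From a cell $J$, choose $t\in J$ uniformly and move to the cell containing $At$; the chain dies if there is no such cell. Its transition matrix is similar to the matrix defining $\gamma(\mcq)$, so $\gamma(\mcq)\le1$.

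Observed only at its visits to central cells, the chain passes from $J_v$ to $J_w$ with probability $\tilde F(1)_{wv}\,m(J_w)/m(J_v)$. We show that
\begin{equation}\label{eq:F1}
\sup_\mcq\spr\tilde F(1)<1 .
\end{equation}
This suffices. Indeed, if $\gamma(\mcq)\to1$ along a sequence of grids, then $\tilde F(\gamma(\mcq))-\tilde F(1)\to0$ by Lemma~\ref{lem:model}(i). These matrices are bounded, so Lemma~\ref{lem:model}(ii) and the uniform continuity of $\spr$ contradict \eqref{eq:F1}.

\emph{Step 1: moving outwards.} Choose $\kappa>1$ with $\kappa^2\Theta<1$, and put
\[
a_e=\sum_{j\ge0}\kappa^{2j}g_j(e),\qquad a=\sum_{j\ge0}\kappa^{2j}\|g_j\|_\infty .
\]
Then $1\le a_e\le a<\infty$, and $a_e\ge\kappa^2g(e)a_{Te}$ for live $e$. Define $d(t)=|t|/a_e$ on $Y_e$. Then $d(At)\ge\kappa^2d(t)$ wherever $A$ is defined.

For a cell $J$, let $d(J)=\sup_Jd$, so that $m(J)\le2a\,d(J)$. The points with $d(t)\ge d(J)/\kappa$ either fill $J$ or include a segment of $J$ of length at least $(1-1/\kappa)d(J)$. They therefore make up a proportion at least $\theta:=(1-1/\kappa)/(2a)$ of $J$. So, with probability at least $\theta$, the chain dies or moves to a cell $J'$ with $d(J')\ge\kappa d(J)$.

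Fix $n$ with $\kappa^n\ge4a^2$, and start from a central cell of length $L$. With probability at least $\theta^n$, after $n$ steps the chain is dead or lies in a cell $J$ with
\begin{equation}\label{eq:far}
\sup\nolimits_J|t|\ge d(J)\ge2aL .
\end{equation}

\emph{Step 2: returns to short central cells.} Start the chain from a non-central cell $J$ on the ray $Y_e$. For $j\ge1$, let $p_j$ be the probability that its first visit to a central cell occurs at time $j$, and that this cell has length at most $L$. We claim that
\begin{equation}\label{eq:return}
p_j\le g_j(e)L/\sup\nolimits_J|t|.
\end{equation}

Before that visit, the chain lies on $Y_{T^ie}$ at time $i$. We may assume that $A^j$ is defined on $Y_e$, since otherwise $p_j=0$. Let $\phi_j$ be the indicator of $\{|t|\le L\}$ on $Y_{T^je}$. For $i=j-1,\dots,0$, define $\phi_i$ on $Y_{T^ie}$ by averaging $\phi_{i+1}\circ A$ over the intersections of the cells with this ray, with value zero beyond the last cell. Conditioning on successive steps shows that $p_j$ is at most the value of $\phi_0$ on $J$. Each $\phi_i$ is a non-increasing function of $|t|$, and $\int\phi_0\,dm\le g_j(e)L$. This proves \eqref{eq:return}.

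\emph{Step 3: conclusion.} If the cell in \eqref{eq:far} is central, it is longer than $L$. If it is not, then \eqref{eq:return} gives $\sum_jp_j\le1/2$. So, from any central cell, with probability at least $\theta^n/2$ the observed chain dies or reaches a strictly longer central cell within $n+1$ of its own steps. There are at most $\#W$ central cells. By the strong Markov property, the observed chain dies within $(n+1)\#W$ steps with probability at least $(\theta^n/2)^{\#W}$. These constants do not depend on $\mcq$, which proves \eqref{eq:F1}.

\medskip
\emph{Part (d).} Now write $a=g_p(e)$ and $b=g_p(\bar e)$, and note that $a\le\Theta^p<1$. Orient $Y_c$ so that $Y_e$ is the positive ray. Identify the other $p-1$ lines of the cycle with $Y_c$ by the linear bijections $A^{p-1},\dots,A$. In these coordinates $p-1$ steps of the cycle are the identity, and the remaining one is
\[
B(t)=t/a\quad(t>0),\qquad B(t)=-t/b\quad(t<0).
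\]
Take the single cell $[-b,1]$ on each line. Since $B^{-1}[-b,1]=[-b,a]$, this grid has $\gamma^p=\Lambda$, where $\Lambda=(a+b)/(1+b)$.

For the upper bound, let $q=1/(1+b)$. For a non-negative step function $\psi$ of compact support, put
\[
\psi^\sharp(t)=\operatorname*{ess\,sup}_{(t,\infty)}\psi,\qquad
\Phi(\psi)=\int_0^\infty\psi^\sharp(t)\,qt^{q-1}\,dt .
\]
The functional $\Phi$ is monotone and sublinear. Let $K$ be any finite product of operators, each of which averages a function over one bounded interval and leaves it unchanged elsewhere. We claim that
\begin{equation}\label{eq:Phi}
\Phi(K1_{[-br,ar]})\le\Lambda r^q\qquad(r>0).
\end{equation}

By scaling we may take $r=1$. Let $\psi=K1_{[-b,a]}$ and $G(t)=\int_{-\infty}^t\psi\,dm$. Then $\psi$ is unimodal, because averaging over an interval preserves unimodality. It also satisfies
\begin{equation}\label{eq:star}
(t+b)\psi(t)\le G(t)\qquad\text{for almost every }t.
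\end{equation}
Indeed, $1_{[-b,a]}$ satisfies \eqref{eq:star}. Suppose that some $\psi\ge0$ does, and replace it on $(x,y)$ by its mean $\bar\psi$. Outside $(x,y)$, neither side of \eqref{eq:star} changes. Inside, the inequality becomes $(x+b)\bar\psi\le G(x)$. This is trivial if $x\le-b$. If $x>-b$, it holds because \eqref{eq:star} makes $G(t)/(t+b)$ non-increasing for $t>-b$, so that $G(y)-G(x)\le(y-x)G(x)/(x+b)$.

Choose $t_0$ inside an interval on which $\psi$ is maximal. If $t_0>-b$, then unimodality and \eqref{eq:star} give
\[
\int_{-b}^\infty\psi^\sharp\,dm=(t_0+b)\psi(t_0)+\int_{t_0}^\infty\psi\,dm\le\int\psi\,dm=a+b.
\]
If $t_0\le-b$, the same bound holds because $\psi^\sharp=\psi$ on $(-b,\infty)$. On that half-line, $\psi^\sharp$ is a positive combination of indicators $1_{(-b,y)}$. By concavity, $\max\{y,0\}^q\le(y+b)/(1+b)$ for $y\ge-b$. Hence
\[
\Phi(\psi)\le\frac1{1+b}\int_{-b}^\infty\psi^\sharp\,dm\le\Lambda,
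\]
which is \eqref{eq:Phi}.

Finally, let $\mcq$ be a grid over the cycle with $\gamma=\gamma(\mcq)>0$. Take a non-negative right eigenvector of the transition matrix of its Markov chain, and regard it as a step function. Its restriction $\phi$ to the line following $Y_c$ is non-zero. Going once around the cycle gives
\[
\gamma^p\phi\le K(\phi\circ B)
\]
for an operator $K$ as above. Since $B$ takes positive values, $\phi$ does not vanish identically on $(0,\infty)$, and so $0<\Phi(\phi)<\infty$. On $(0,\infty)$ write $\phi^\sharp=\sum_ic_i1_{(0,r_i)}$ with $c_i>0$. Then $\phi\circ B\le\sum_ic_i1_{[-br_i,ar_i]}$, and \eqref{eq:Phi} gives
\[
\gamma^p\Phi(\phi)\le\Lambda\sum_ic_ir_i^q=\Lambda\Phi(\phi).
\]
Thus $\gamma^p\le\Lambda$. \qed

\end{document}
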